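# Stochastic learning in generic games is captured by quasi-attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit sets of stochastic learning algorithms are chain transitive, but such sets can be unstable. Mertikopoulos, Hsieh and Cevher suggested that, in a generic game, learning should eventually be captured by an attractor. We prove two versions of this statement for continuous games in any dimension, with no hyperbolicity, monotonicity or finiteness assumption. In both, almost every bounded run has a quasi-attractor as its limit set, and one residual set of games serves all admissible algorithms and initializations. The first version covers the step-sizes $\gamma/n^p$, $0<p<1$, in every regularity class below Lipschitz smoothness. The second covers twice differentiable payoffs, with step-sizes held constant over long stages. It rests on a connecting lemma that treats all initial conditions at once, with polynomial bounds.

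## 1. Introduction

The analysis of a learning algorithm by stochastic approximation usually has three parts:

1. The iterates are shown to track a mean differential equation.
2. Their limit set is shown to be chain transitive for that equation.
3. Noise is shown to exclude the chain transitive sets that are unstable.

The first two parts hold in great generality [4, 6], and Mertikopoulos, Hsieh and Cevher [16] carried them out for a wide family of regularized methods. The third has required special structure, which leaves a basic question:

> *In a typical game, does noisy learning end up on an attractor?*

The concluding section of [16] anticipates a positive answer and asks for a precise statement.

Noise is known to exclude linearly unstable equilibria [10, 19], unstable cycles and certain normally hyperbolic sets [4, 14]. Benaïm and Hirsch [5] deduced almost sure capture for Morse–Smale fields, but these are generic only in dimension at most two. The large deviations theory of [2, 12] assumes finitely many classes. Ruelle [21] treats general dynamics under bounded perturbations of fixed size.

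On the deterministic side, Hurley [15] ($C^0$ flows) and Bonatti and Crovisier [8] ($C^1$ diffeomorphisms) showed that generic systems send a residual set of initial points to quasi-attractors. A residual set can be null, so this does not determine where a random process goes. For finite games, recent work asks which sets are attractors [1, 7]. Our question is whether attractors are reached.

**Our contributions.** We consider the regularized Robbins–Monro template of [16], with noise that excites every direction.

1. **Standard step-sizes.** Fix any modulus of continuity for the payoff gradients that is weaker than Lipschitz. In a generic game of this class, with steps $\gamma/n^p$ and $0<p<1$, the limit set of almost every bounded run is a quasi-attractor (Theorem 1).
2. **Twice differentiable payoffs.** The same conclusion holds in a generic $C^2$ game, under an explicit randomized step-decay rule (Theorem 2).
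3. **A simultaneous connecting lemma.** After a small common change of payoffs, every point joined to a target by a sufficiently fine pseudo-orbit is joined to it by a path of small action and polynomial duration (Proposition 2).

We do not prove the statement for $C^2$ payoffs *together with* polynomial step-sizes.

**Paper outline.** Sections 2 and 3 describe the games and algorithms. Section 4 contains the two probabilistic estimates we need. Sections 5 and 6 state and prove the main results.

## 2. Preliminaries

**Notation.** We write $\mathbb B_R$ for the closed Euclidean ball of radius $R$ about the origin. The positive constants $c,C$ may change from line to line.

### 2.1. Continuous games

Each of finitely many players chooses an action in an open convex set $\mathcal X_i\subseteq\mathbb R^{d_i}$. Put $\mathcal X=\prod_i\mathcal X_i$ and $d=\sum_i d_i\ge2$. A game is a profile of payoffs $u=(u_i)$, with gradient field $v=(\nabla_{x_i}u_i)_i$.

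Fix a smooth reference game $u^0$ and a concave modulus of continuity $\omega$. Let $\mathcal G_\omega$ be $u^0$ plus the closure of the smooth compactly supported profiles under the norm
$$\|u\|_\infty+\|\nabla u\|_\infty+\sup_{x\ne x'}\frac{|\nabla u(x)-\nabla u(x')|}{\omega(|x-x'|)}.$$
This is a complete metric space in which smooth games are dense. For $\omega(t)=t$ it consists of $C^2$ games, with the uniform $C^2$ topology. A *residual* set is one that contains a countable intersection of dense open sets.

We also fix a mirror map $Q:\mathbb R^d\to\mathcal X$, assumed to be a smooth diffeomorphism with $DQ$ symmetric and positive definite. Examples are the identity, the coordinatewise exponential, and the logit map in reduced coordinates. The mean dynamics are $\dot y=V(y)$, where $V=v\circ Q$.

All our perturbations add one function $\Psi\circ Q^{-1}$ to every player's payoff. This replaces $V$ by
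$$V+A\nabla\Psi,\qquad A:=(DQ)^{-1}.$$

### 2.2. Solution concepts

A *path* is an absolutely continuous curve $z$. Its *control* relative to a field $W$ is $w=\dot z-W(z)$, and its *action* is $\int|w|^2$. It is an *$s$-orbit* of $W$ if, for almost every $t$, some $y$ satisfies $|y-z(t)|\le s$ and $|\dot z(t)-W(y)|\le s$.

**Definition 1.** A nonempty compact set $L$ is a *quasi-attractor* of $V$ if:

- (i) for every $s>0$, any two points of $L$ are joined by an $s$-orbit of duration at least $1$;
- (ii) for every $\delta>0$ there is $s>0$ such that all $s$-orbits starting within $s$ of $L$ stay within $\delta$ of $L$.

When $V$ generates a flow, these are the chain recurrence classes that are intersections of attractors [15, 21]. They are the sink chain components proposed as a solution concept in [18]. One cannot ask for an isolated attractor, since there are locally generic vector fields with no chain transitive attractor [9].

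## 3. The learning framework

### 3.1. Regularized Robbins–Monro processes

The sequence of play is $X_n=Q(Y_n)$, where
$$Y_{n+1}=Y_n+\gamma_n\big(V(Y_n)+U_n+b_n\big).\tag{RRM}$$
Here $Y_n,\gamma_n,b_n$ are $\mathcal F_n$-measurable, $\gamma_n$ is nonincreasing with limit $0$, and $t_n=\sum_{k<n}\gamma_k\to\infty$. We write $\mathcal L$ for the limit set of $(Y_n)$.

For some $\ell\in[0,1/2)$, define the noise level $\sigma_n=\gamma_n^{-\ell}$ and the *temperature* $\theta_n=\gamma_n\sigma_n^2$.

**Assumption 1.** For every $R$ there is $M$ such that, whenever $|Y_n|\le R$ and $\gamma_n\le1/M$,
$$\mathbb E[U_n\mid\mathcal F_n]=0,\qquad \mathbb E\big[e^{|U_n|^2/(M\sigma_n^2)}\mid\mathcal F_n\big]\le2,$$
$$\mathbb E[U_nU_n^\top\mid\mathcal F_n]\succeq\sigma_n^2I/M,\qquad |b_n|\le M\sqrt{\theta_n}.$$

The noise need not be Markovian or have a density.

### 3.2. Specific algorithms

Stochastic gradient ascent and dual averaging satisfy Assumption 1 with $\ell=0$ whenever the oracle errors are centered, sub-Gaussian and uniformly nondegenerate.

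Suppose also that $Q$ is the identity, $v$ is bounded and $\omega(t)=O(\sqrt t)$. With bounded nondegenerate oracle errors, extra-gradient and optimistic gradient have bias $O(\omega(\gamma_n))$, so they qualify as well. The payoff-based single-point estimator with sampling radius $\gamma_n^\ell$ has noise level $\sigma_n$ and bias $O(\omega(\gamma_n^\ell))$. It qualifies when payoffs do not vanish and $1/3\le\ell<1/2$.

## 4. Stochastic approximation and first results

### 4.1. Shadowing and steering

In this section, constants depend only on $d$, on the constant $M$ for $\mathbb B_R$, and on a bound for $|V|$ there. The index $n$ is a stopping time with $\gamma_n\le1/M$.

**Lemma 1 (shadowing).** *Let $0<s<1$ and $|W-V|\le s/2$ on $\mathbb B_R$. Outside an event of probability at most*
$$C\,\mathbb E\sum_{k\ge n}\exp\big(-s^2/(C\theta_k)\big),$$
*the following holds. If $Y_k\in\mathbb B_R$ for all $k\ge n$, there is an $s$-orbit $z$ of $W$ with $z(t_n)=Y_n$ and $|z(t)-Y_k|\le s$ on each $[t_k,t_{k+1}]$, $k\ge n$. Moreover, every point within $s$ of $\mathcal L$ is then reached from $Y_n$ by $4s$-orbits of $W$ of arbitrarily long duration.*

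**Corollary 1.** *If $\mathbb E\sum_ke^{-c/\theta_k}<\infty$ for all $c>0$, then $\mathcal L$ satisfies (i) on almost every bounded run.*

**Lemma 2 (steering).** *Let $W$ be $\Lambda$-Lipschitz with $\Lambda\ge1$, let $\sqrt\theta\le\rho\le1/(C\Lambda)$, and suppose $|W-V|\le\sqrt\theta$ on $\mathbb B_R$. Let $z:[0,T]\to\mathbb B_{R-1}$ have control at most $1$ and action $S$ relative to $W$. Let $\nu$ be the first index with $t_\nu-t_n\ge T$, and suppose $\theta_k\in[\theta/4,\theta]$ for $n\le k<\nu$. Then, on $\{|Y_n-z(0)|\le\sqrt\theta\}$,*
$$\mathbb P\big(|Y_\nu-z(T)|\le2\rho\mid\mathcal F_n\big)\ge e^{-C[\Lambda(T+1)+S/\theta]}-e^{-\rho^2/\theta}.$$

### 4.2. Technical proofs

*Proof of Lemma 1 and Corollary 1.* After enlarging $C$, we may assume that $s/\sqrt{\theta_n}$ is large. Set $U_k$ to zero when $Y_k\notin\mathbb B_R$, and divide time into consecutive blocks whose step-sizes sum to a number in $[1,2]$.

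On a block starting at $k$ we have $\sum\gamma_j^2\sigma_j^2\le2\theta_k$. By the exponential maximal inequality, the partial sums of $\gamma_jU_j$ in that block stay below $s/8$, except with conditional probability $Ce^{-s^2/(C\theta_k)}$.

Suppose this holds in every block. Let $Y(t)$ and $\mathsf M(t)$ interpolate $Y_k$ and $\sum_{j<k}\gamma_jU_j$ affinely. Let $\bar{\mathsf M}$ interpolate $\mathsf M$ between block endpoints. Then $z=Y-\mathsf M+\bar{\mathsf M}$ is within $s$ of $Y_k$ on $[t_k,t_{k+1}]$, and $|\dot z-V(Y_k)|\le|b_k|+s/8\le s/2$ there.

The path $z$ comes within $2s$ of each point of $\mathcal L$ at arbitrarily late times. An affine correction on a final unit of time gives the last claim of the lemma. Correcting both ends, with $W=V$ and $n\to\infty$, gives the corollary. ∎

*Proof of Lemma 2.* Extend $z$ past $T$ by the flow of $W$, and put $e_k=Y_k-z(t_k-t_n)$. While $|e_k|\le\rho$,
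$$e_{k+1}=e_k+\gamma_k(D_k+U_k),\qquad |D_k|\le\Lambda|e_k|+w_k.$$
Here $D_k$ is $\mathcal F_k$-measurable, and $w_k$ is $C\sqrt\theta$ plus the average size of the control over the step. Thus $\sum\gamma_kw_k^2\le2S+C\theta(T+1)$.

Let $f_k=\exp(-a|e_k|^2/\theta)$, where $a$ is a large constant multiple of $\Lambda$. Drop the index and set $e'=e+\gamma D$. Then $f_{k+1}=\exp(-a|e'|^2/\theta)\exp(x)$, with
$$x=-\frac a\theta\big(2\gamma\langle e',U\rangle+\gamma^2|U|^2\big).$$
Write $q=a^2\gamma|e'|^2/\theta$. Since $\sigma\ge1$ and $\gamma\sigma^2\in[\theta/4,\theta]$, Assumption 1 gives
$$\mathbb Ex\ge-Ca\gamma,\qquad \mathbb Ex^2\ge cq-Ca\gamma,\qquad \mathbb E|x|^3\le Ca\rho\,q+Ca\gamma,$$
conditionally on $\mathcal F_k$. The quantities $a\rho$, $q$ and $a\gamma$ are small. Hence $\exp(x)\ge1+x+x^2/2+x^3/6$ yields $\log\mathbb E\exp(x)\ge cq-Ca\gamma$. Expanding $|e'|^2$, we obtain
$$\log\frac{\mathbb E[f_{k+1}\mid\mathcal F_k]}{f_k}\ge\frac\gamma\theta\Big(ca^2|e|^2-2a|e||D|-2a\gamma|D|^2\Big)-Ca\gamma\ge-C\gamma\Big(\frac{w_k^2}\theta+\Lambda\Big).$$
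The last inequality holds once $a/\Lambda$ is large enough.

Stop at $\nu$ or when $|e_k|$ first exceeds $\rho$. Since $f_n\ge e^{-a}$, optional stopping shows that the stopped value of $f$ has expectation at least $e^{-C[\Lambda(T+1)+S/\theta]}$. The runs on which $|e_k|$ exceeds $\rho$ contribute at most $e^{-\rho^2/\theta}$. On the other runs, $|Y_\nu-z(T)|\le2\rho$. ∎

## 5. Capture under standard step-sizes

### 5.1. Main result and implications

**Theorem 1.** *Suppose $\omega(t)/t\to\infty$ as $t\to0$. There is a residual subset of $\mathcal G_\omega$ in which every game has the following property. Let (RRM) satisfy Assumption 1, with $\gamma_n=\gamma/n^p$, $\gamma>0$, $0<p<1$, and any initialization. Then, almost surely, either $(Y_n)$ is unbounded or $\mathcal L$ is a quasi-attractor.*

This includes $C^{1,\alpha}$ payoffs for every $\alpha<1$. It also includes log-Lipschitz gradients, for which the mean dynamics have unique solutions.

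**Corollary 2.** *In such a game, let $\mathcal U$ be an open set containing every quasi-attractor. For each of these methods, almost every bounded run eventually stays in $\mathcal U$.*

The proof creates a network of funnels that is much easier to enter than to leave. The idea of contracting cells into one another goes back to Shub's $C^0$ density theorem [22]. Here it must be done with bounded second derivatives, at the scale of the noise.

**Proposition 1.** *Let $F$ be a smooth compactly supported field whose zeros in $\mathbb B_{R+3}$ are hyperbolic. There are $c_0,C_0,\delta,T>0$ such that every $\kappa\in(0,1)$ admits a constant $\Lambda$ with the following property. For all small $r$, there are a finite set $\mathcal C$ and a smooth $\Psi$ supported in $\mathbb B_{R+3}$, with $\|\Psi\|_{C^1}\le C_0r$ and $\|D^2\Psi\|_\infty\le\Lambda$, such that $W=F+A\nabla\Psi$ satisfies:*

*(a) From every point of $\mathbb B_R$, some path in $\mathbb B_{R+1}$ of duration at most $T$ and control at most $\kappa r$ ends within $\delta r$ of $\mathcal C$, or on $\partial\mathbb B_{R+1}$.*

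*(b) Fix $x\in\mathcal C$ and consider the $c_0r$-orbits on $[0,\infty)$ that start within $2\delta r$ of $x$. Either they all leave $\mathbb B_{R+1/2}$, or there are a compact set $\Gamma$ and a time $t_x$ such that each of them stays within $C_0r$ of $\Gamma$ after $t_x$, and comes within $C_0r$ of every point of $\Gamma$ at arbitrarily late times.*

The essential point is that $c_0$ and $\delta$ do not depend on $\kappa$.

### 5.2. Technical proofs

*Proof of Theorem 1.* Fix integers $R,M,j\ge1$. Consider the processes for which Assumption 1 holds on $\mathbb B_{R+2}$ with constant $M$, and
$$1/M\le\gamma\le M,\qquad 1-p\ge1/M,\qquad p(1-2\ell)\ge1/M.$$
Call a run *good* if it leaves $\mathbb B_R$, or if (ii) holds for $\mathcal L$ with tolerance $1/j$. We show that, on a dense open set of games, each such process is good with probability at least $1-1/j$. Intersecting over $R,M,j$ and using Corollary 1 then proves the theorem.

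Start from a smooth game, and cut off its field outside $\mathbb B_{R+4}$ to obtain $F$. By Lemma A.1, a small perturbation makes the zeros in $\mathbb B_{R+3}$ hyperbolic. For small $\theta$, apply Proposition 1 with
$$r^2=C_1\theta\log(1/\theta),$$
where $C_1$ and then $\kappa$ are fixed below. The change of payoffs has norm at most $Cr+Cr/\omega(r/\Lambda)$, which tends to zero with $\theta$. It therefore suffices to treat, for small $\theta$, all games with $|V-W|<\sqrt\theta$ on $\mathbb B_{R+2}$.

Let $n_*$ be the first index with $\theta_{n_*}\le\theta$, so that $c/\theta\le n_*\le C\theta^{-M}$. Take $s=c_0r/4$ in Lemma 1. For any stopping time $n\ge n_*$, its exceptional probability is at most
$$C\sum_{k\ge n_*}\theta^{\,cC_1(k/n_*)^{1/M}}.$$
Choose $C_1$ so large that this tends to zero with $\theta$. This choice does not involve $\kappa$.

Between rounds $n_*$ and $2n_*$, the temperature lies in $[\theta/4,\theta]$, and the elapsed time is at least $c\theta^{-1/M}$. Apply Lemma 2, with $\rho=\delta r/2$, to the paths in (a) that start from a finite $\sqrt\theta$-net of $\mathbb B_R$. Within time $T+1$, the process leaves $\mathbb B_R$ or comes within $2\delta r$ of $\mathcal C$, with conditional probability at least
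$$c_\kappa\,\theta^{\,CTC_1\kappa^2}-\theta^{\,\delta^2C_1/4}.$$
Choose $\kappa$ so that $CTC_1\kappa^2<\min\{1/(2M),\delta^2C_1/8\}$. There are at least $c\theta^{-1/M}$ successive trials, so one succeeds with probability tending to $1$.

Now apply Lemma 1 at the first success, and suppose that the run stays in $\mathbb B_R$. The shadowing orbit rules out the first alternative in (b). It also shows that every point of $\Gamma$ is within $Cr$ of $\mathcal L$.

Take an $s$-orbit of $V$ that starts within $s$ of $\mathcal L$, stopped if it reaches distance $1$ from $\mathcal L$. By Lemma 1, it can be preceded by a $4s$-orbit of $W$ from the success point, of duration greater than $t_x$. The concatenation is a $c_0r$-orbit of $W$. By (b), the given orbit stays within $C_0r$ of $\Gamma$, hence within $Cr<1/j$ of $\mathcal L$. The run is good. ∎

*Proof of Proposition 1.* Let $\phi$ be the flow of $F$. We choose constants in the order $\tau_0,\tau_1,T_0,c_1,\delta,a,K,c_0$, and finally a width $\varepsilon$ proportional to $r$. Only $\varepsilon$ depends on $\kappa$. The unnamed constants in Steps 1–3 and in (3) are independent of $a$ and $K$.

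**Step 1: local coordinates.** At a zero $y^*$ with Jacobian $J$, set
$$\varrho(y)^2=\int_{-S}^S(S-|t|)\,|e^{tJ}(y-y^*)|^2\,dt.$$
Along the linearized flow, its second derivative at $x=y-y^*$ is $|e^{SJ}x|^2+|e^{-SJ}x|^2-2|x|^2$. For large $S$, hyperbolicity therefore gives
$$(\varrho^2)''\ge c\varrho^2\quad\text{along $F$-orbits near }y^*.\tag{1}$$
From now on, $\varrho$ is the minimum of these functions over the zeros in $\mathbb B_{R+2}$, or $\infty$ if there are none. We call the components of $\{\varrho<Kr\}$ *balls*. By (1), a stay in $\{Kr/2\le\varrho\le2Kr\}$ lasts less than some $T_1$ independent of $K$ and $r$. Put $T_0=T_1+4$.

At a point $q$ with speed $\lambda=|F(q)|>0$, use the coordinates
$$(\tau,\xi)\mapsto\phi_\tau(q+\xi),\qquad \xi\perp F(q),\quad|\tau|\le\tau_0,\quad|\xi|\le\tau_0\lambda.$$
Rescaling space by $\lambda$ shows that one small $\tau_0\le1/3$ works for all $q$. The singular values of $D\xi$ lie in $[1/2,2]$, and
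$$|\nabla\tau|+|D^2\xi|\le C/\lambda,\qquad |D^2\tau|\le C/\lambda^2.$$
We also take $\tau_0$ so small that $\phi_t$ is $2$-Lipschitz for $|t|\le\tau_0$ and changes $\varrho$ by a factor of at most $1.1$.

**Step 2: placing the funnels.** On $\mathcal D=\mathbb B_{R+1}\cap\{\varrho\ge2Kr\}$ we have $|F|\ge cKr$. Choose a maximal family of segments $\phi_{[0,\tau_0]}(p)$, $p\in\mathcal D$, at mutual distance at least $r$. The following counting bound holds:

> (2) For each $C$, the number of these segments within $Cr$ of a given orbit arc of duration $C$ is bounded independently of $K$ and $r$.

Indeed, each such segment contains a point within $2Cr$ of the orbit at one of boundedly many times in $\tau_0\mathbb Z$, and these points are $r$-separated.

Inside the segments, successively choose subarcs of duration $2\tau_1$ at mutual distance at least $100r$. By (2), boundedly many earlier subarcs interfere with a given choice. Each excludes a time interval of length $C\tau_1+C/K$. The choice is therefore possible for small $\tau_1$ and large $K$.

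Place a *station* $q$ within $r$ of the midpoint of each subarc. Its *tube* will be $\{|\tau|<\tau_1,\ |\xi|<\rho_q\}$, with $\rho_q\in[7r,8r]$. The tubes and balls, together called *funnels*, are at mutual distance at least $r$.

By maximality, every orbit through $\mathcal D$ passes within $3r$ of a station, at most $2\tau_0$ earlier or later. So an $F$-orbit that stays in $\mathbb B_{R+1}$ during $[0,T_0]$ does one of two things at a time in $[1,T_0-1]$: it reaches $\{\varrho\le Kr/2\}$, or it crosses the front $\{\tau=-\tau_1\}$ of a tube with $|\xi|\le6r$.

**Step 3: avoiding grazing contacts.** The *strand* of $q$ is the arc $\phi_{[\tau_1,T_0]}(q)$. It starts at $x_q=\phi_{\tau_1}(q)$.

Suppose the minimum of $\varrho$ on a strand is within $c_1r$ of $Kr$. Move a minimizing point radially to lower $\varrho$ by $2c_1r$, and pull it back by the flow. For small $c_1$, this moves the station by at most $r$. Starting with stations at the midpoints, we can thus arrange that every strand either stays in $\{\varrho\ge(K+c_1)r\}$ or reaches $\{\varrho\le(K-c_1)r\}$. In the latter case, convexity of $\varrho^2$ gives $\dot\varrho\le-c_1r/(4T_0)$ until the strand reaches $\varrho=(K-c_1/2)r$.

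Next fix a station $q'$. By (2), the arcs $\phi_{[-1,T_0]}(q)$ cross its section $\{\tau=-\tau_1,\ |\xi|\le9r\}$ a bounded number of times in total. Choose $\rho_{q'}\in[7r,8r]$ at distance at least $cr$ from all the corresponding values of $|\xi|$.

**Step 4: the perturbation.** Let $k$ be smooth and nondecreasing, with $k=0$ on $(-\infty,0]$ and $k=1$ on $[1,\infty)$. Define
$$g_\rho(x)=\int_x^\infty t\,k\big((\rho-t)/\varepsilon\big)\,dt.$$
Let $\chi$ be a cutoff supported in $|\tau|\le3\tau_1/4$ and equal to $1$ for $|\tau|\le\tau_1/2$. Set
$$\Psi=a\chi(\tau)g_{\rho_q}(|\xi|)\ \text{ in tubes},\qquad \Psi=a\,g_{Kr}(\varrho)\ \text{ in balls},$$
and $\Psi=0$ elsewhere. Let $\mathcal C$ consist of the points $x_q$ and the centers of the balls.

The *depth* of a point is $\rho_q-|\xi|$ in a tube and $Kr-\varrho$ in a ball. Step 1 gives $\|\Psi\|_{C^1}=O(r)$ and $\|D^2\Psi\|_\infty=O(r/\varepsilon)$. At depth at least $\varepsilon$, the Hessian is bounded independently of $\varepsilon$.

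In a tube, $g_\rho(x)\le\rho(\rho-x)$ and $\lambda\ge cKr$. Hence $W$-orbits satisfy
$$\dot\tau=1+O(a/K),\qquad \frac{d|\xi|}{dt}\le-ca\chi k\,|\xi|+\frac{Ca}K(\rho_q-|\xi|).\tag{3}$$
Take $a$ large in terms of $\delta$, and then $K$ large. An orbit with depth at least $2\varepsilon$ at some $\tau\le-3\tau_1/4$ keeps at least half that depth. It leaves the tube within $\delta r$ of $x_q$.

In a ball,
$$\dot\varrho=\nabla\varrho\cdot F-ak\,\varrho\,\nabla\varrho^\top A\nabla\varrho.\tag{4}$$
For large $a$, this is at most $-\varrho$ at depth at least $\varepsilon$. The functions $\nabla\varrho\cdot F$ and $\varrho\,\nabla\varrho^\top A\nabla\varrho$ are Lipschitz near the zeros.

**Step 5: proof of (b).** Let $z$ be a $c_0r$-orbit starting within $2\delta r$ of $x_q$. While it sees no perturbation, Gronwall's inequality keeps it within $C(\delta+c_0)r$ of the strand, with $C$ independent of $a$ and $K$. Take $\delta$ small compared with the margins in Step 3, and $c_0\le\delta$. Then $z$ misses the funnels that the strand misses. There are three cases.

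*The strand first leaves $\mathbb B_{R+1}$.* Then $z$ leaves $\mathbb B_{R+1/2}$.

*The strand first enters the tube of $q'$.* Then $z$ reaches its front at depth at least $cr$. For small $\varepsilon/r$, the $W$-orbit of that point exits within $\delta r$ of $x_{q'}$. Near this orbit, the Lipschitz constant of $W$ is independent of $\varepsilon$. So, for small $c_0$, the path $z$ comes within $2\delta r$ of $x_{q'}$.

*The strand first enters a ball.* Consider the first time at which $z$ is within $c_0r$ of that ball. By Step 3, $\nabla\varrho\cdot F\le-cr$ on a neighborhood of its position of radius $cr$. The perturbation only lowers $\varrho$, and the speed is $O(r)$. Hence $z$ reaches depth $c_2r$, where $c_2$ depends on $K$ but not on $\varepsilon$ or on small $c_0$. If $c_0$ and $\varepsilon/r$ are small compared with $c_2$, then $\dot\varrho\le-\varrho+Cc_0r$ from that time on. The path stays in the ball.

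Thus each station has a successor that does not depend on $z$, and each transition takes bounded time. The sequence of successors ends in an exit, a ball or a cycle. For a ball, let $\Gamma$ be its center. For a cycle, let $\Gamma$ be the union of the tube axes and the connecting parts of the strands. Orbits that start near the center of a ball stay in it. This proves (b).

**Step 6: proof of (a).** Take $\varepsilon=c\kappa^2r$ with $c$ small. From depth at least $\varepsilon$ in a ball, the $W$-orbit comes within $\delta r$ of the center in bounded time.

Consider a point of a closed ball with depth less than $\varepsilon$. If the right side of (4) is nonpositive, apply the control $-\kappa r\nabla\varrho/|\nabla\varrho|$. Since $k$ increases with depth and the speed is $O(r)$, we get $\dot\varrho\le Crt-c\kappa r$. The path therefore reaches depth $\varepsilon$. If the right side is positive, the opposite control leads to the boundary in the same way. There, either the previous case applies or $F$ points out of the ball.

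From a point in a tube, follow $W$ until it leaves. From outside the funnels, follow $F$. Within time $T_0$ this orbit reaches $\partial\mathbb B_{R+1}$, a ball, or the front of a tube. At a ball it arrives with $\dot\varrho\le0$, a case already treated. In a tube, a control of size $\kappa r$ reaches depth $2\varepsilon$ before $\tau=-3\tau_1/4$, and (3) finishes the path. ∎

## 6. Capture in twice differentiable games

### 6.1. Main result

Funnels are not small in $C^2$. For this topology we use another construction, and give the process more time at each temperature.

Fix $\beta$ with $d^2/(d^2+2)<\beta<1$. In stage $k$ of the *step-decay rule*, the step-size is constant and the temperature is $\vartheta_k=2^{-k!}$. After each round, a coin independent of everything before it ends the stage with probability $\exp(-\vartheta_k^{-\beta})$. This rule does not depend on the payoffs. It has $\sum\gamma_n=\infty$ almost surely, and it satisfies the hypothesis of Corollary 1.

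**Theorem 2.** *Let $\omega(t)=t$. There is a residual subset of $\mathcal G_\omega$ in which every game has the following property. Let (RRM) satisfy Assumption 1, with the step-decay rule and any initialization. Then, almost surely, either $(Y_n)$ is unbounded or $\mathcal L$ is a quasi-attractor.*

In particular, if such a game has only one quasi-attractor, it is the limit set of almost every bounded run of every admissible method.

The deterministic ingredient is the following.

**Proposition 2.** *Let $F$ be smooth and supported in an open ball $\Omega\supset\mathbb B_{R+4}$. Let $B$ be a closed ball, $E=B\cup\{|y|\ge R\}$, and $0<\eta<1$. There are $C,\kappa>0$ such that, for all small $\rho$, some $\Psi\in C_c^\infty(\Omega)$ with $\|\Psi\|_{C^2}\le\eta$ gives $W=F+A\nabla\Psi$ the following property.*

*Whenever a $\rho^\kappa$-orbit of $W$ leads from $y\in\mathbb B_R$ to $E$, some path in $\mathbb B_{R+1}$ leads from $y$ to within $C\rho$ of $E$, with duration at most $\rho^{-d^2}$, control at most $1$ and action at most $C\rho^2$ relative to $W$.*

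Spreading a jump along an orbit is Pugh's idea [20]. The shortcuts and towers come from Hayashi [13] and Bonatti and Crovisier [8], who connect a given pair of points. We must treat all starting points at once, although distinct orbits cannot merge. We pay for mergers with noise, and keep their number small by the heavy-path decomposition of Sleator and Tarjan [23]. A matrix scaling of the Barthe–Forster type [3, 11] replaces Pugh's linear algebra lemma.

### 6.2. Technical proofs

*Proof of Theorem 2.* Fix integers $R,M,j$ and a rational ball $B$. Put $E'=2B\cup\{|y|\ge R-1\}$, where $2B$ is the concentric ball of twice the radius. Consider processes for which Assumption 1 holds on $\mathbb B_{R+2}$ with constant $M$, and $1-2\ell\ge1/M$. We show that, on a dense open set of games, one of the following holds with probability at least $1-2^{-j}$:

- the process visits $E'$ at some round $n\ge j$;
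- for some $s>0$, no $s$-orbit of $V$ starting within $s$ of $\mathcal L$ meets $E$.

This implies the theorem. Intersect over $R,M,j,B$ and apply Borel–Cantelli. Almost surely on $\{\sup|Y_n|<R-1\}$, the second alternative holds for every $B$ with $2B\cap\mathcal L=\varnothing$. Finitely many such balls cover $\{y\in\mathbb B_R:\operatorname{dist}(y,\mathcal L)\ge\delta\}$. This gives (ii), and Corollary 1 gives (i).

Start from a smooth game, with its field cut off outside $\mathbb B_{R+4}$. For large $k$, set $\theta=\vartheta_k$ and $\rho=\theta^{1/(d^2+2)}$, and apply Proposition 2 with any given $\eta$. Put $s=\rho^\kappa/4$. It suffices to treat the games with $|V-W|<\min\{s/2,\sqrt\theta\}$ on $\mathbb B_{R+2}$.

Choose a finite $\sqrt\theta$-net of the points of $\mathbb B_R$ from which a $4s$-orbit of $W$ reaches $E$. Let $\mathcal N$ be its closed $\sqrt\theta$-neighborhood. Apply Lemma 2 with a small fixed radius. From any point of $\mathcal N$, with probability at least
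$$\pi=\exp\big(-C\theta^{-d^2/(d^2+2)}\big),$$
the process visits $E'$ or ends the stage within $J=\theta^{-M-1}$ rounds. To see this, condition on the next $J$ coins not ending the stage. By independence, this preserves Assumption 1.

Count the rounds of stage $k$ that end in $\mathcal N$ before that stage has visited $E'$. Their expected number is at most $(J+1)/\pi$. Hence the probability that the stage ends in $\mathcal N$ without visiting $E'$ is at most $e^{-\theta^{-\beta}}(J+1)/\pi$, which tends to zero.

Suppose instead that the stage ends outside $\mathcal N$ and that the process stays in $\mathbb B_R$ from then on. Apply Lemma 1 at the start of the next stage. Its exceptional probability is at most
$$C\sum_{i>k}\exp\big(\vartheta_i^{-\beta}-cs^2/\vartheta_i\big).$$
This tends to zero, because $s$ is a constant times a fixed power of $\theta$, while $\vartheta_{k+1}=\theta^{k+1}$.

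Outside this event, an $s$-orbit of $V$ from within $s$ of $\mathcal L$ to $E$ would produce a $4s$-orbit of $W$ from the end of stage $k$ to $E$. That contradicts the definition of $\mathcal N$. ∎

*Proof of Proposition 2.* Put $m=d-1$ and $r=\rho^{(d+2)/2}$.

**Step 1: towers.** A *tower* of height $H$ is an embedded flow box $\phi_{[0,H]}(\Sigma)$ over a transversal $m$-cube $\Sigma$, called its base. Let $(\tau,\xi)$ be its coordinates and put $G=D\xi\,A\,D\xi^\top$. Fix a point $\xi_0$ of the base and write $G_i=G(i,\xi_0)$. If the base is small, Gronwall's inequality gives
$$C_0^{-1}G_i\preceq G(\tau,\xi)\preceq C_0G_i\qquad(i-1\le\tau\le i).\tag{5}$$
Here $C_0$ depends only on $A|_\Omega$ and a $C^1$ bound for the field.

Take $K$ from Lemma A.4, with tolerance $\eta/2$. Put $M_0=100^m$ and fix an integer $H\ge4m(7K)^{2M_0}$. Let $T_*$ be the period bound for this height in Lemma A.2.

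Using Lemma A.1 and half of the allowance $\eta$, we may assume that the zeros and the periodic orbits of period at most $T_*$ that meet $\mathbb B_R$ are hyperbolic. Let $Z$ be their union. It has an open neighborhood $O_1$ such that an orbit staying in $O_1$ during $[-t,t]$ is within $Ce^{-ct}$ of $Z$ at time $0$.

Lemma A.2 gives disjoint towers whose open bases meet every orbit through $\mathbb B_R\setminus O_1$. Choose a neighborhood $O$ of $Z$ whose closure lies in $O_1$ and misses the towers, with one orbit of $Z$ in each component. There are $c_1,T_1>0$ such that:

> (6) A path in $\mathbb B_R$ of duration $2T_1$, with $F$-control at most $c_1$ and midpoint outside $O$, meets a base at distance greater than $c_1$ from its boundary.

Otherwise, a limit of counterexamples would be a full orbit in $\mathbb B_R\setminus Z$ that misses the open bases. Such an orbit lies in $O_1$, hence in $Z$, a contradiction.

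By Lemma A.3, choose linear coordinates on each base, and positive multiples $P_i$ of $G_i$, with $\sum_{i\le H}P_i=I$ and $\operatorname{tr}P_i=m/H$. The norms $|\xi|_i=\sqrt{H/m}\,|P_i^{-1/2}\xi|$ satisfy
$$|P_i\xi|_i\le|\xi|,\qquad |\xi|\le(m/H)|\xi|_i.\tag{7}$$
From now on, constants may depend on the towers.

**Step 2: choosing the starting points.** Let $s_0$ be a large power of $r$. Let $C_*$ be a large constant depending only on the towers. A *route of order $j$* is a path in $\mathbb B_R$ that ends in $E$ and has $F$-control at most $s_0$, except on at most $j$ intervals of length at most $1$. On these intervals, called *bursts*, the control is at most $C_*r$.

Let $\mathcal A_j$ be the set of starting points of such routes. These sets increase with $j$, and $\mathbb B_R$ meets only $C\rho^{-d}$ cubes of a grid of side $\rho$. So, for some $D\le C\rho^{-d}$,
$$\text{every point of $\mathcal A_{D+1}$ is within $\sqrt d\,\rho$ of a point of $\mathcal A_D$.}\tag{8}$$

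**Step 3: crossings and links.** On each base, put $h(\xi)=r\operatorname{dist}(\xi,\partial\Sigma)$. In the region $\{\operatorname{dist}(\xi,\partial\Sigma)\ge r^d/2\}$, choose a maximal set of *centers* with $|x-x'|\ge\min\{h(x),h(x')\}$. Their number is polynomial in $1/r$. Only $O(r^{-m})$ of them are at distance at least $c_1/2$ from the boundary.

Consider the routes of order $D$. A *crossing* is a passage through a tower that starts in this region and that, together with a further unit of time along the route, is free of bursts. Along it, $\xi$ changes by $O(s_0)$. Assign to it a center $x$ within $2h(x)$ of both its entry and its exit coordinates.

The remaining pieces of routes are *links*. By definition, a link can meet the part $\{\operatorname{dist}(\xi,\partial\Sigma)\ge r^d\}$ of a tower at an interior time only within time $H+2$ of one of its bursts, or of an end of the route.

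We shorten each link as follows. By (6), a burst-free stretch lies in $O$, apart from initial and final parts of bounded duration. Take $t_1=C\log(1/r)$ with $C$ large, and choose $s_0$ accordingly. If the stay in $O$ exceeds $2t_1$, the stretch is within $r^{d+1}$ of $Z$ at time $t_1$ after the stay begins and at time $t_1$ before it ends. Indeed, the true orbits through those two points remain in $O_1$ during $[-t_1,t_1]$. Replace the part between them by a path that follows the relevant orbit of $Z$, with bounded duration and control $O(r^{d+1})$.

A link with $j$ bursts now has duration at most $C(j+1)\log(1/r)$.

**Step 4: the first tree.** Form a directed graph on the centers in use, with a root representing $E$. The edges are the links that start at a crossing, weighted by their numbers of bursts. Choose a shortest-path tree directed toward the root. Every branch has weight at most $D$.

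At each vertex with children, call the edge from one child with a largest subtree *heavy*, and call the other incoming edges *light*. Crossing a light edge at least doubles the size of the subtree. Hence a branch has $O(\log(1/r))$ light edges.

For a center $x$, let $q_x$ be the coordinate at which its outgoing link starts. Let $p_x$ be the coordinate at which its heavy incoming link arrives, with $p_x=q_x$ at a leaf. Define
$$\xi_{x,i}=p_x+(P_1+\dots+P_i)(q_x-p_x),\qquad 0\le i\le H.$$
By (7),
$$|\xi_{x,i}-x|\le6h(x),\qquad |\xi_{x,i}-\xi_{x,i-1}|_i\le4h(x).\tag{9}$$

Replace $x$ by a chain of *nodes* $(x,1),\dots,(x,H)$, joined by edges of weight zero. Node $(x,i)$ has entry point $(i-1,\xi_{x,i-1})$ and exit point $(i,\xi_{x,i})$. Add $1$ to the weight of each light link. Every node then has a branch to the root of weight at most $D+C\log(1/r)$.

**Step 5: clusters.** Fix a tower and an index $i$. Give each node $(x,i)$ the $|\cdot|_i$-ball of radius $4h(x)$ about $\xi_{x,i-1}$. Whenever the $3K$-fold dilates of two balls meet, replace both balls by the $7K$-fold dilate of the larger one, which contains both. Continue until the $3K$-fold dilates are disjoint. The nodes merged into one ball form a *cluster*.

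No cluster has more than $M_0$ nodes. Otherwise, the first to exceed this number has at most $2M_0$ nodes. Its ball is centered at some $\xi_{x,i-1}$ and has radius at most $4(7K)^{2M_0}h(x)$. By (7), its Euclidean radius is at most $h(x)$. Since $h$ is $r$-Lipschitz, (9) puts all its centers within $15h(x)$ of $x$, at mutual distance at least $h(x)/2$. There are at most $M_0$ such points, a contradiction.

The same estimate shows that each final $3K$-fold dilate lies within $7h(x)$ of one of its centers $x$.

**Step 6: the second tree and the perturbation.** Contract the clusters, choose a shortest-path tree again, and select heavy edges again. Consider a cluster with a heavy incoming edge. Use Lemma A.4 to send the entry point of the node receiving that edge to the exit point of the cluster's outgoing edge.

These perturbations have disjoint supports. Their sum $\Psi$ therefore has $C^2$ norm at most $\eta/2$. Moreover $|\nabla\Psi|\le Cr$ everywhere, and $|\nabla\Psi|\le Cr^{d+1}$ where $\operatorname{dist}(\xi,\partial\Sigma)<r^d$. Put $W=F+A\nabla\Psi$.

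**Step 7: paths from $\mathcal A_D$.** From $y\in\mathcal A_D$, follow the initial link of a route and then the second tree. Stop on reaching $E$.

If the path reaches a cluster at the entry point chosen in Step 6, it crosses the slice along an exact $W$-orbit. Otherwise it crosses with a control of size $O(r)$. Apart from the first cluster, this second case occurs only after a light edge of one of the two trees. The path thus has $O(D+\log(1/r))$ controlled slices and bursts.

By Step 3, its $W$-control is $O(r)$ for a total time $O(D+\log(1/r))$, and $O(r^{d+1})$ otherwise. Its $F$-control is $O(r)$ throughout.

We next count its tower passages. By (6) and Step 3, each occurs within bounded time of an end of the path, a burst, or an entry into a cluster with $i=1$ that has a center at distance at least $c_1/2$ from $\partial\Sigma$. There are $O(r^{-m})$ such clusters, and each is visited at most once. The duration is therefore at most
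$$C\big(r^{-m}+D+\log(1/r)\big)\log(1/r)\le\rho^{-d^2}.$$
The action is at most
$$C\big(D+\log(1/r)\big)r^2+C\rho^{-d^2}r^{2d+2}\le C\rho^2.$$

**Step 8: the remaining starting points.** Each point of $\operatorname{supp}\Psi\cap\mathbb B_R$ is within $Cr$ of a crossing of a route of order $D$. One burst joins it to that route, or takes it to $\partial\mathbb B_R\subset E$. This fixes $C_*$ and shows that $\operatorname{supp}\Psi\cap\mathbb B_R\subseteq\mathcal A_{D+1}$.

The Lipschitz constant of $W$ is bounded independently of $\rho$. So, for large $\kappa$, a $\rho^\kappa$-orbit of $W$ has $F$-control at most $s_0$ until it first meets $\operatorname{supp}\Psi\cup E$. If it leads from $y$ to $E$, then $y\in\mathcal A_{D+1}$.

Take $y'\in\mathcal A_D$ as in (8), and add $(1-t)_+(y-y')$ to the path constructed for $y'$. The resulting path has the required properties. ∎

## 7. Concluding remarks

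In both settings, a bounded run of a generic game accumulates on an entire quasi-attractor. The sets that can occur as limits are thus constrained by the mean dynamics alone, whichever admissible feedback or update rule is used.

Several limits of these results should be kept in mind. Theorem 1 uses classes larger than that of Lipschitz smooth games, and Theorem 2 uses very long stages. Capture in generic $C^2$ games with steps $\gamma/n^p$ remains open, and we do not treat $p=1$ or smoother topologies. Both theorems concern bounded dual trajectories, so they do not describe convergence to the boundary of $\mathcal X$. They also make no claim about particular subclasses, such as mixed extensions of finite games.

## Appendix A. Perturbation lemmas

Throughout, $F$ is smooth and supported in an open ball $\Omega\supset\mathbb B_R$, with flow $\phi$, and $m=d-1$.

**Lemma A.1.** *For every $T$, there are $\Psi\in C_c^\infty(\Omega)$, arbitrarily small in $C^2$, such that all zeros and all periodic orbits of period at most $T$ of $F+A\nabla\Psi$ that meet $\mathbb B_R$ are hyperbolic. They are then finite in number.*

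*Proof.* We follow the first part of the proof of the Kupka–Smale theorem [17, Ch. 3], checking that perturbations of the form $A\nabla\Psi$ suffice.

Taking $\Psi=\langle b,Q\rangle$ near $\mathbb B_R$ adds the constant $b$ to the field. By Sard's theorem, this makes the zeros nondegenerate. Near such a zero $y^*$, the function $\frac\lambda2(y-y^*)^\top A(y^*)^{-1}(y-y^*)$ adds $\lambda I$ to the Jacobian. For small $\lambda\ne0$, the zero becomes hyperbolic.

Two perturbations are available at a periodic orbit. In a short flow box, $\chi(\tau)\langle\lambda,\xi\rangle$, cut off away from the orbit, translates the return map by $(\int\chi G\,d\tau)\lambda$ to first order. This matrix is invertible. Next, $\lambda/2$ times the squared distance to the orbit in the metric $A^{-1}$, again cut off, preserves the orbit. It multiplies all transversal multipliers by $e^{\lambda\cdot\text{period}}$.

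Periods are bounded below in terms of the Lipschitz constant. Suppose the conclusion holds for some $T>0$; this is an open condition. Outside small neighborhoods of the finitely many orbits already treated, solutions of $\phi_t(y)=y$ with $y\in\mathbb B_R$ and $T\le t\le3T/2$ have minimal period $t$. By the first perturbation, $(y,t,\Psi)\mapsto\phi_t^\Psi(y)-y$ is a submersion at these solutions. Parametric transversality makes the corresponding orbits nondegenerate, hence finite in number. The second perturbation makes them hyperbolic. Finitely many repetitions reach any given $T$. ∎

The next lemma is a flow version of the topological towers of [8].

**Lemma A.2.** *For every $H$ there is $T_*=T_*(H,d)$ with the following property. Let $\Pi$ be the set of zeros and periodic points of period at most $T_*$, and let $\mathcal K$ be compact and disjoint from $\Pi$. There are finitely many disjoint towers of height $H$, disjoint from $\Pi$, whose open bases meet every orbit through $\mathcal K$. They can be chosen so that $G(\tau,\xi)$ varies by a factor of at most $2$ in $\xi$.*

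*Proof.* Put $J=(d+1)2^m$, $T=6H2^m(2J+1)$ and $T_*=2T$. Call a set *$T$-sparse* if no orbit returns to it within time $T$. Choose finitely many $2T$-sparse transversal disks $D_i$, disjoint from $\Pi$ and parametrized by $|\xi|<3$, whose unit subdisks meet every orbit through $\mathcal K$.

For $a\in(1,2)$, let $D_i(a)$ be the closed subdisk of radius $a$, and define recursively
$$S_i(a)=D_i(a)\setminus\phi_{[-aT,aT]}\Big(\bigcup_{i'<i}S_{i'}(a)\Big).$$
Their union is $T$-sparse and meets every orbit through $\mathcal K$.

Call an orbit *$a$-regular* if it never crosses a disk at radius $a$, and never makes two crossings exactly $aT$ apart. By induction on $i$, its points in $S_i(a)$ are interior relative to $D_i$.

The radii and time differences of crossings are given by countably many smooth functions on open subsets of $\mathbb R^d$. A smooth image of such a subset in $\mathbb R^{d+1}$ is null. We can therefore choose $a_0,\dots,a_d$ so that every orbit is $a_j$-regular for some $j$. By compactness, there are compact sets $\mathcal K_j\subset\bigcup_i\operatorname{int}S_i(a_j)$ that together meet every orbit through $\mathcal K$.

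For $j=0,\dots,d$ in turn, cover $\mathcal K_j$ by the interiors of slightly enlarged cubes from a fine grid, contained in $\bigcup_iS_i(a_j)$. Color them with $2^m$ colors so that cubes of one color are disjoint. We shift each cube along the flow by a multiple of $3H$ in $[0,T/2)$, reserving $2J+1$ of these shifts for each color. The resulting towers for this $j$ are mutually disjoint.

Fewer than $J$ color classes were placed earlier, and an orbit arc of duration $T$ meets the shifted bases of each at most twice. So earlier towers block at most $2J$ shifts at any point. An unblocked shift remains unblocked nearby. If the grid is fine enough, every cube has an unblocked shift of its color, and $G$ has the required small variation. ∎

**Lemma A.3.** *Given positive definite $m\times m$ matrices $G_1,\dots,G_H$, there are $a_i>0$ and an invertible $S$ such that $P_i=a_iSG_iS^\top$ satisfy $\sum P_i=I$ and $\operatorname{tr}P_i=m/H$.*

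*Proof.* Minimize $\det\sum a_iG_i$ subject to $\prod a_i=1$. A minimum exists because the determinant is at least $c(\max a_i)^m$. At the minimum, put $N=\sum a_iG_i$. The Lagrange conditions say that the numbers $a_i\operatorname{tr}(N^{-1}G_i)$ are equal. Their sum is $m$. Take $S=N^{-1/2}$. ∎

**Lemma A.4.** *For every $\eta>0$ there is $K\ge1$, depending only on $\eta$, $C_0$ and $A|_\Omega$, with the following property. In a tower satisfying (5), let $|q-p|_i\le\delta$, with $\delta$ small in terms of the tower. Suppose $\{|\xi-p|_i\le K\delta\}\subset\Sigma$. Then some smooth $\Psi$ supported in $(i-1,i)\times\{|\xi-p|_i\le K\delta\}$ makes the orbit of $(i-1,p)$ pass through $(i,q)$. It satisfies $\|\Psi\|_{C^2}\le\eta$ and $|\nabla\Psi|=O(\delta)$.*

*Proof.* Put $\zeta=G_i^{-1/2}(\xi-p)$. Its length is a fixed multiple of $|\xi-p|_i$; let $\delta'$ be the same multiple of $\delta$. For $|\lambda|\le2C_0\delta'$, set
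$$\Psi_\lambda=\chi(\tau)\,\langle\lambda,\zeta\rangle\,b\big(|\zeta|/(K\delta')\big).$$
Here $\chi\ge0$ is a fixed bump of integral $1$ in $(i-1,i)$, and $b$ is a cutoff equal to $1$ on $[0,1/2]$ and $0$ beyond $1$.

By (5), $|D\zeta|$ is bounded in terms of $C_0$ and $A$. Hence $\|\Psi_\lambda\|_{C^2}\le C/K+O(\delta')$, where $C$ depends only on $C_0$ and $A$. This is at most $\eta$ for large $K$ and small $\delta$.

Write $\tilde G(\tau)=G_i^{-1/2}G(\tau,p)G_i^{-1/2}$. Along the perturbed orbit,
$$\frac{d\zeta}{d\tau}=\chi(\tau)\tilde G(\tau)\lambda+O(\delta'^2),$$
as long as $|\zeta|\le K\delta'/2$. This condition holds throughout the slice if $K\ge6C_0^2$.

The displacement is therefore $\bar G\lambda+O(\delta'^2)$, where $\bar G=\int\chi\tilde G\succeq C_0^{-1}I$. By Brouwer's theorem, every displacement of length at most $\delta'$ is attained by some admissible $\lambda$. ∎
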